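# Lifting Holographic 3d $\mathcal N=1$ Conformal Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract**

Type IIB supergravity has continuous families of $\mathcal N=1$ AdS$_4$ S-fold vacua that have been proposed as duals of 3d $\mathcal N=1$ conformal manifolds. We compute the moduli dependence of their $S^3$ free energy at order $N^0$, including the full Kaluza-Klein tower and the harmonic two-forms of AdS$_4$. For the two-parameter family with $\mathrm{SU}(3)$ enhancement the result is non-constant for every monodromy, so the conformal manifold is lifted at order $1/N^2$. For large monodromy exactly seven fixed points remain, and we find the anomalous dimensions of the formerly marginal operators. We also derive the spectrum of the J-folds built on an arbitrary simply connected Sasaki-Einstein manifold and show that their flavor moduli are lifted at large monodromy.

## 1 Introduction

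Three-dimensional $\mathcal N=1$ supersymmetry has no holomorphy, so there is no general reason for a marginal coupling to stay marginal. Holography nevertheless supplies candidates for conformal manifolds. Bobev, Gautason and van Muiden [1] studied continuous families of $\mathcal N=1$ AdS$_4$ vacua that arise from $N$ D3-branes on a circle with an S-duality twist. These include the two-parameter family of [2], two one-parameter families (see also [3]), and an infinite class built on the Sasaki-Einstein J-folds of [4]. They found the light spectrum and the leading free energy, and left open whether the families exist at finite $N$.

Later work has supported their survival. The moduli are locally coordinate transformations [5,6], so no local higher-derivative term can depend on them. This was argued in [7] for a non-supersymmetric family, with the remark that it applies to the families of [1] as well. The complete Kaluza-Klein (KK) spectrum of the two-parameter family was then obtained in [8]. Quantum lifting of $\mathcal N=1$ moduli in AdS$_4$ has been discussed in general terms in [9]. To our knowledge it has not been computed for these vacua.

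The locality argument does not cover loops that wind the circle. In flat space such loops give Wilson lines a potential [10]. We compute the analogous potential here and find the following, where $n\ge3$ is the trace of the monodromy.

1. The moduli-dependent part of the order $N^0$ free energy of the two-parameter family is the convergent sum (3.8).
2. For every $n$ it is non-constant along every straight line in moduli space. The conformal manifold therefore exists only at $N=\infty$.
3. For large $n$ exactly seven fixed points survive, with the anomalous dimensions in Table 1.
4. The formula extends to any simply connected Sasaki-Einstein manifold. Apart from two exceptional charge assignments, it is again non-constant for large $n$.

We work at large $N$ and fixed $n$, and use two published inputs. One is the spectrum of [8]. The other is the prescription for one-loop determinants on Euclidean AdS$_4$. Kurlyand and Tseytlin [11] showed that the sum over KK fields must be supplemented by modes built on harmonic two-forms, and that with these modes supergravity reproduces the constant term in the ABJM free energy. In their background this sector is free. In ours it is coupled by the fluxes and has to be diagonalized.

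Section 2 reviews the vacua and their spectrum. Section 3 contains the one-loop calculation and its consequences. Section 4 treats general Sasaki-Einstein manifolds, and Section 5 lists what remains open. The harmonic sector is worked out in the Appendix.

## 2 The S-fold vacua and their spectrum

In units of the AdS$_4$ radius the Einstein frame metric is [1,4]

$$ds^2=ds^2_{\rm AdS_4}+dy^2+\tfrac65\,ds^2_{\rm KE}+\tfrac{36}{25}\,\eta^2 .\tag{2.1}$$

Here $ds^2_{\rm KE}+\eta^2$ is the metric of a Sasaki-Einstein manifold $Y$. Until Section 4 we take $Y=S^5$. The dilaton is linear in $y$, and $y$ is compactified with period $\beta$ using an $\mathrm{SL}(2,\mathbf Z)$ element of trace $n$:

$$\beta=\frac{2T}{\sqrt5},\qquad T={\rm arccosh}\frac n2 .\tag{2.2}$$

The moduli $\chi_i$, with $\sum_i\chi_i=0$, add to this identification the $\mathrm{SU}(3)$ rotation

$$g={\rm diag}(e^{i\theta_1},e^{i\theta_2},e^{i\theta_3}),\qquad \theta_i=T\chi_i .$$

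A mode of weight $u$ then has momentum

$$p=\frac{2\pi k+u\cdot\theta}{\beta},\qquad k\in\mathbf Z .\tag{2.3}$$

The leading free energy, $F_0=\frac{25\sqrt5}{108}N^2T$, does not depend on $\theta$.

The spectrum found in [8, eqs. (3.3), (3.4), (3.12)] is as follows. Let $H_\ell=\bigoplus_{a+b=\ell}[a,b]$ denote the scalar harmonics of level $\ell$. The long multiplets at this level whose primary has spin $s$ transform in $R_s\otimes H_\ell$, where

$$R_{3/2}=\mathbf 1,\quad R_1=\mathbf 3+\bar{\mathbf 3},\quad R_{1/2}=\mathbf 8+\mathbf 3+\bar{\mathbf 3},\quad R_0=\mathbf 6+\bar{\mathbf 6}+\mathbf 1+\mathbf 1 .$$

For each irreducible component $[a,b]$, each weight $u$ and each $k$, the primary has dimension $1+x$ with

$$x^2=p^2+M^2,\qquad M^2=6-s(s+1)+\tfrac54\ell(\ell+4)-\tfrac53C_2 ,\tag{2.4}$$

where $C_2=\frac13(a^2+ab+b^2)+a+b$. At the unitarity bound a long multiplet splits without changing its field content. We call the set of multiplets that differ only in $k$ a *tower*.

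Writing $\ell=a+b+\delta$ with $|\delta|\le2$, the mass formula becomes

$$M^2=\Lambda+6-s(s+1)+c\,\delta+\tfrac54\delta^2,\tag{2.5}$$

$$\Lambda=\tfrac{25}{36}(a-b)^2+\tfrac{10}{3}(ab+a+b),\qquad c=\tfrac52(a+b+2).$$

Here $\Lambda$ is the eigenvalue of the scalar Laplacian on the squashed $Y$ in (2.1).

At level $\ell$ the largest Casimirs for $s=0,\frac12,1,\frac32$ belong to $[\ell+2,0]$, $[\ell+1,1]$, $[\ell+1,0]$ and $[\ell,0]$. The corresponding values of $36M^2$ are

$$(5\ell+4)^2,\quad 25\ell^2+60\ell+9,\quad (5\ell+8)^2,\quad 25\ell^2+120\ell+81 .$$

It follows that

$$M\ge\frac{5\ell+4}{6}\qquad(\ell\ge1).\tag{2.6}$$

The charged towers at $\ell=0$ are an octet with $(s,M)=(\frac12,\frac12)$, two sextets with $(s,M)=(0,\frac23)$, and triplets with $M\ge\frac43$.

A marginal supersymmetric deformation requires $s=0$ and $x=1$. By (2.6) none occurs above level zero, and at generic $\theta$ the two $\theta$ directions are the only ones. In particular the TsT deformation suggested in [1] does not give a third modulus. Its parameter is a doublet of $\mathrm{SL}(2,\mathbf R)$, and a hyperbolic monodromy fixes no non-zero doublet.

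## 3 The free energy at one loop

Let $F_1=-\log|Z_{\text{1-loop}}|$. Euclidean AdS$_4$ is homogeneous, so $F_1$ is the regularized volume $4\pi^2/3$ times a one-loop potential for $\theta$.

The normalizable fluctuations are of two kinds. The first is the continuous spectrum, labelled by a spin $j$ and a parameter $\lambda\ge0$. The second is built on the square-integrable harmonic two-forms, whose regularized number is one [12,13].

### 3.1 The Kaluza-Klein multiplets

At fixed $j$, $\lambda$, $p$ and $\mathrm{SU}(3)$ representation, the gauge-fixed kinetic operator is a finite matrix. Its superdeterminant is a rational function of $\lambda$ and $p$. The leading coefficient at large $\lambda$ comes from the flat-space kinetic terms and does not depend on $p$. Gauge modes cancel against ghosts, so the zeros and poles that depend on $p$ are those of the physical fields.

The continuous spectrum therefore gives the usual sum over KK fields. A field of spin $j$ and dimension $\frac32+\nu$ contributes [12]

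$$\frac{(-1)^{2j}}2\int_0^\infty d\lambda\,\sigma_j(\lambda)\log(\lambda^2+\nu^2),\qquad \sigma_j=\frac{2j+1}6\left[\lambda^2+(j+\tfrac12)^2\right]\lambda\,\tau_j ,\tag{3.1}$$

where $\tau_j=\tanh\pi\lambda$ for integer $j$ and $\tau_j=\coth\pi\lambda$ for half-integer $j$.

We first sum over $k$, using

$$\sum_k\log(p^2+z^2)={\rm const}-\sum_{w\ne0}\frac{e^{iw\,u\cdot\theta}}{|w|}\,e^{-|w|\beta z},\qquad {\rm Re}\,z>0 .\tag{3.2}$$

The integer $w$ counts windings around the circle. All ultraviolet divergences lie in the term with $w=0$, which is independent of $\theta$ and which we drop. The remaining terms need no regulator.

A long multiplet contains two fields of spin $s$ with $\nu=x\pm\frac12$, and fields of spin $s\pm\frac12$ with $\nu=x$. The first two combine through

$$\left[\lambda^2+(x+\tfrac12)^2\right]\left[\lambda^2+(x-\tfrac12)^2\right]=\left[x^2+(\lambda+\tfrac i2)^2\right]\left[x^2+(\lambda-\tfrac i2)^2\right].$$

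Set $E(\lambda)=\exp(-|w|\beta\sqrt{M^2+\lambda^2})$. Since $\sigma_s$ and $E$ are even, the coefficient of $e^{iwu\cdot\theta}/|w|$ for one tower is

$$-\frac{(-1)^{2s}}2\left[\int_{-\infty}^\infty\sigma_s(\lambda)E(\lambda+\tfrac i2)\,d\lambda-\int_0^\infty(\sigma_{s+\frac12}+\sigma_{s-\frac12})E\,d\lambda\right].\tag{3.3}$$

Because $M\ge\frac12$, we may shift the first contour so that the argument of $E$ is real. With $S=s(s+1)$,

$$\sigma_s(\lambda-\tfrac i2)=\frac{2s+1}6\left[\lambda^3+(S-\tfrac12)\lambda-\tfrac i2(3\lambda^2+S)\right]\tau_{s+\frac12},$$

$$\sigma_{s+\frac12}+\sigma_{s-\frac12}=\frac{2s+1}3\left[\lambda^3+(S+1)\lambda\right]\tau_{s+\frac12}.$$

The terms in $\lambda^3$ and $S\lambda$ cancel in (3.3). The imaginary term is odd, so it contributes only through the pole of $\coth\pi\lambda$ at the origin. This pole is present only for $s=1$, where passing above it adds $-\frac12E(0)$ to the bracket. Hence (3.3) equals

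$$K_s(M,|w|\beta)+\tfrac14\,\delta_{s,1}\,e^{-|w|\beta M},\tag{3.4}$$

$$K_s(M,y)=(-1)^{2s}\,\frac{2s+1}4\int_0^\infty d\lambda\,\lambda\,\tau_{s+\frac12}(\lambda)\,e^{-y\sqrt{M^2+\lambda^2}} .\tag{3.5}$$

The cancellation between bosons and fermions is thus incomplete, and what is left has a definite sign. At large $y$,

$$K_s\simeq\frac{2s+1}4\,e^{-My}\times\begin{cases}\sqrt{M/2\pi y}\,, & s=0,1,\\[2pt] -\sqrt{\pi^3M^3/2y^3}\,, & s=\frac12,\frac32 .\end{cases}\tag{3.6}$$

For $y\ge\beta$ we also have $|K_s|\le C(1+M)e^{-My}$, with $C$ depending only on $\beta$.

### 3.2 The harmonic sector

Harmonic two-forms appear in $B_2$, $C_2$, $C_4$ and the ghosts of $C_4$. We show in the Appendix that they contribute

$$\frac14\sum_{s=1\ \rm multiplets}\log x^2+\frac14\sum_{[a,b],u,k}\left[2\log(p^2+\mu_+^2)+\epsilon_{ab}\log(p^2+\mu_-^2)\right],\tag{3.7}$$

$$\mu_\pm^2=\Lambda+\tfrac{25}4\pm c,\qquad \epsilon_{ab}=2-\delta_{a,1}-\delta_{b,1}.$$

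By (3.2), the first sum cancels the second term of (3.4) exactly. The Appendix does not use (2.4) as an input, so this cancellation checks the masses and multiplicities of the $s=1$ multiplets at all levels.

Adding the two sectors gives our main formula:

$$\boxed{\begin{aligned}F_1={\rm const}+\sum_{w\ne0}\frac1{|w|}\Big[&\sum_{\rm towers}e^{iwu\cdot\theta}K_s(M,|w|\beta)\\&-\frac14\sum_{[a,b],u}e^{iwu\cdot\theta}\left(2e^{-|w|\beta\mu_+}+\epsilon_{ab}\,e^{-|w|\beta\mu_-}\right)\Big].\end{aligned}}\tag{3.8}$$

One has $\mu_\pm>\frac56(a+b)$, and $\mu_\pm\ge\frac53$ for charged modes. Multiplicities grow polynomially with the level. Together with (2.6), this shows that (3.8) converges absolutely and is real analytic in $\theta$.

### 3.3 The conformal manifold is lifted

The classical potential is flat along $\theta$, and local corrections keep it flat [7]. The leading equation of motion for $\theta$ is therefore $\nabla F_1=0$. We now show that **for every $n\ge3$, $F_1$ is non-constant on every straight segment in moduli space.** At small $n$ many KK levels contribute comparably, so we use analyticity instead of estimating the sum.

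Take a line $\theta=\theta_0+tv$. By a Weyl transformation and a rescaling we may assume $v_1\ge v_2\ge v_3$ and $v_1-v_3=1$. Then $|v_i|\le\frac23$, with equality for some $i$ only if two of the $v_i$ coincide.

The contribution of a tower to (3.8) is holomorphic in $t$ for $|{\rm Im}\,t|<\beta M/|u\cdot v|$. The ratio $M/|u\cdot v|$ is bounded as follows.

- At level $\ell$ we have $|u\cdot v|\le\frac23(\ell+2)$. By (2.6) the ratio is at least $\frac34$ for $\ell\ge1$.
- For the level-zero triplets it is at least $2$.
- In the harmonic sector, with $\mu_\pm$ in place of $M$, it is at least $\frac54$.
- For the level-zero octet and sextets it is at least $\frac12$.

The sum of the first three classes converges locally uniformly in $|{\rm Im}\,t|<\frac34\beta$. Thus $F_1$ is holomorphic in $|{\rm Im}\,t|<\frac12\beta$, and only the octet and sextets can be singular on the boundary of this strip. There are two cases.

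Suppose first that the $v_i$ are distinct. The ratio then equals $\frac12$ only for the roots with $u\cdot\theta=\pm(\theta_1-\theta_3)$. Their terms that grow in the lower half plane form a power series in

$$\zeta=e^{-\beta/2+i(\theta_1-\theta_3)} .$$

By (3.6) its coefficients are negative and of order $w^{-5/2}$. The second derivative of $F_1$ therefore diverges as $t$ approaches a boundary point with $\zeta=1$.

Suppose instead that $v_2=v_3$, the case $v_1=v_2$ being its conjugate. The sextet weights with $u\cdot\theta=\pm2\theta_1$ now also have ratio $\frac12$. They give a power series in $e^{-2\beta/3+2i\theta_1}$ with positive coefficients of order $w^{-3/2}$. Its first derivative diverges at a boundary point, while the first derivative of the octet terms stays bounded.

In both cases $F_1$ is singular on the boundary of the strip. A function that is constant on a real segment would be constant throughout the strip, so the claim follows.

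The vacua that survive therefore form a proper analytic subset of the torus. This subset contains no line, and in particular it does not contain the lines of enhanced $\mathrm{SU}(2)\times\mathrm U(1)$ symmetry.

### 3.4 Fixed points and anomalous dimensions

At large $n$ the octet with $w=\pm1$ dominates (3.8):

$$F_1={\rm const}-A\,|{\rm tr}\,g|^2+O(e^{-2\beta/3}),\qquad A=-2K_{\frac12}(\tfrac12,\beta)\simeq\frac{\pi^{3/2}e^{-\beta/2}}{4\beta^{3/2}} .\tag{3.9}$$

The same error estimate holds for the first two derivatives in $\theta$.

At a critical point of $|{\rm tr}\,g|^2$ the three numbers ${\rm Im}(e^{i\theta_i}\,\overline{{\rm tr}\,g})$ are equal. They sum to zero, so they all vanish. Hence either ${\rm tr}\,g=0$, or the eigenvalues of $g$ agree up to sign. This gives seven conjugacy classes, listed in Table 1.

From $|{\rm tr}\,g|^2=3+2\sum_{i<j}\cos(\theta_i-\theta_j)$, the Hessian eigenvalues in the metric $\sum_id\theta_i^2$ are $(-6,-6)$, $(-2,6)$ and $(3,3)$ for the three rows of the table. None vanishes. For sufficiently large $n$, $F_1$ therefore has exactly seven critical points modulo the Weyl group, one near each of these. By local uniqueness, each is fixed by the same Weyl reflections as its limit, so it has the same flavor symmetry.

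These points are supersymmetric at this order. The potential has the form $|\partial\mathcal W|^2-3\mathcal W^2$ with $\mathcal W=e^{K/2}|W|$. On the classical moduli space its first-order shift is $-6\mathcal W\,\delta\mathcal W$, which has the same critical points as $\delta\mathcal W$.

To find the anomalous dimensions we need the kinetic term of the moduli. They are the real parts of three chiral fields with $K=-\sum_i\log(2\,{\rm Im}\,z_i)$ and ${\rm Im}\,z_i=\sqrt5/3$ [1]. The Lagrangian thus contains $\frac1{16\pi G}\left[R-\frac9{10}\sum_i(\partial\chi_i)^2\right]$. Using $F_0=\pi/2G$, the Euclidean action for $\theta$ is

$$\int\sqrt g\left[\frac{9F_0}{80\pi^2T^2}\sum_i(\partial\theta_i)^2+\frac{3}{4\pi^2}F_1(\theta)\right].$$

An eigenvalue $h$ of the Hessian of $F_1$ gives a squared mass $10T^2h/3F_0$. Equating this to $\Delta(\Delta-3)$, we obtain the dimension and the beta function to leading order:

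$$\Delta-3=\frac{12\beta}{5N^2}\,h,\qquad \frac{d\theta}{d\log\mu}=\frac{12\beta}{5N^2}\,\nabla F_1 .\tag{3.10}$$

These hold for every $n$. At large $n$ the anomalous dimensions are multiples of

$$\gamma=\frac{3\pi^{3/2}}{5N^2}\,\frac{e^{-\beta/2}}{\sqrt\beta},\qquad e^{-\beta/2}\simeq n^{-1/\sqrt5}.$$

| $g$ as $n\to\infty$ | Number | Flavor symmetry | $\Delta-3$ |
|---|---|---|---|
| $z\,\mathbf 1$ | 3 | $\mathrm{SU}(3)$ | $6\gamma$ (octet) |
| $z\,{\rm diag}(1,-1,-1)$ | 3 | $\mathrm{SU}(2)\times\mathrm U(1)$ | $2\gamma$ (triplet), $-6\gamma$ (singlet) |
| ${\rm diag}(1,e^{2\pi i/3},e^{-2\pi i/3})$ | 1 | $\mathrm U(1)^2$ | $-3\gamma$ (twice) |

*Table 1: The surviving fixed points and their anomalous dimensions at leading order in large $n$. Here $z^3=1$.*

A generic point of the classical conformal manifold thus flows slowly to one of the three $\mathrm{SU}(3)$ theories.

## 4 J-folds on other Sasaki-Einstein manifolds

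Now let $Y$ be any simply connected Sasaki-Einstein five-manifold. The twist $g=e^{i\theta}$ lies in a torus of flavor isometries, meaning those that preserve the two-form $\Omega$ of the Appendix. The families of [1] correspond to toric $Y$.

### 4.1 The spectrum

Let $f$ be a scalar eigenfunction with Laplace eigenvalue $\Lambda$ and charge $m$ under the unit Reeb vector. Define real numbers $a,b$ with $a+b\ge0$ by the expression for $\Lambda$ in (2.5) and by $m=\frac56(a-b)$. The Appendix shows that each of $a$ and $b$ is either zero or at least one.

Put $\hat a=a$ if $a\in\{0,1\}$ and $\hat a=2$ otherwise, and define $\hat b$ in the same way. The full spectrum consists of two parts.

- Each $f$ gives towers with masses (2.5). The multiplicity for given $s$ and $\delta$ is that of $[\hat a,\hat b]$ in $R_s\otimes H_{\hat a+\hat b+\delta}$.
- Each horizontal primitive $(1,1)$-form $\varpi$ with vanishing horizontal exterior derivative and Reeb charge $\kappa$ gives three towers. One has $s=\frac12$ and $M^2=\kappa^2+\frac14$. The other two have $s=0$ and $M=|\kappa\pm\frac32|$.

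There are finitely many independent $\varpi$, because they represent Kohn-Rossi cohomology classes. The idea of organizing harmonics in this way is taken from the AdS$_5$ literature [14]. The derivation has three steps.

*The kinetic operators are universal.* The background defines an $\mathrm{SU}(2)$ structure. Every field and ghost decomposes into bundles $E_0$, $E_{1/2}$ and $E_1$ of $\mathrm{SU}(2)$ spin at most one. These can be represented by functions, horizontal $(1,0)$-forms and primitive $(1,1)$-forms.

The fluxes have constant components, and so does the curvature, apart from the anti-self-dual Weyl tensor of the base. That tensor enters only through the Weitzenböck term of the Hodge and Lichnerowicz Laplacians, and it acts in the same way on every copy of $E_1$. All kinetic operators are therefore built, with coefficients independent of $Y$, from the AdS$_4$, $y$ and Reeb derivatives and the components of the horizontal exterior derivative and its adjoint.

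*They are block diagonal.* The Appendix shows that each $f$ generates a finite block closed under these operators. Its matrix elements depend only on $a$ and $b$, and its size only on $\hat a$ and $\hat b$. Blocks of orthogonal eigenfunctions are orthogonal, since each block contains a single function.

A $(1,0)$-form $\vartheta$ of charge $\kappa$ orthogonal to all blocks has $d_+\vartheta=0$, so $\kappa\le0$ by (A.3). The same applies to the contraction of $\bar\vartheta$ with $\Omega$, which has charge $\frac52-\kappa$. These two conditions are incompatible, so the blocks exhaust $E_{1/2}$. Their complement in $E_1$ is spanned by the $\varpi$.

*The sphere determines each block.* For fixed $(\hat a,\hat b)$, the superdeterminant of a block is an algebraic function of whichever of $a,b$ exceed one. At all integer values it is given by the $S^5$ spectrum. The multiplicities there do not depend on $a$ once $a\ge2$, since the weights of $R_s$ have Dynkin labels at least $-2$, and likewise for $b$. An algebraic identity that holds at all these integers holds identically. This proves the first part of the spectrum.

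As $b\to1$, one $(1,1)$-form decouples from the block, by (A.4). It becomes a form of type $\varpi$ with $\kappa=\frac56(a+2)$. The towers lost at $b=1$ correspond to the weights $(1,-2)$ of $R_{1/2}$ and $(0,-2)$, $(2,-2)$ of $R_0$, which have $\delta=-1,-2,0$. At $b=1$ we have $\Lambda=\kappa^2+3\kappa-\frac{15}4$ and $c=3\kappa+\frac52$. Substituting in (2.5) gives the three masses stated above. The superdeterminant of a $\varpi$ block is rational in $\kappa$, so the result holds for all $\kappa$.

### 4.2 The potential

Equation (3.8) now holds with the sum over $[a,b]$ and $u$ replaced by a sum over $f$. Each $\varpi$ adds its three towers, together with a term $-\frac14e^{iwu\cdot\theta}e^{-|w|\beta|\kappa|}$ inside the bracket.

Two kinds of tower can have $M<\frac12$, both with $s=0$. They come from holomorphic functions and their conjugates, with $M=|\frac56(a+b)-1|$, and from $\varpi$. For these we keep the quantization in which the primary has dimension $1+x$. It is defined by analytic continuation in $\nu$, so (3.5) continues to apply for $M>0$. We exclude the case where a charged tower has $M=0$, which requires a charged holomorphic function with $a=\frac65$ or a charged $\varpi$ with $|\kappa|=\frac32$. A $\varpi$ with $\kappa=0$ is harmonic and hence neutral.

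With this proviso, **$F_1$ is non-constant for all sufficiently large $n$.** To see this, let $M_*>0$ be the smallest exponent among the charged terms in (3.8). It is attained by finitely many terms. By (3.6) these fall into three classes, with distinct powers of $\beta$ and a fixed sign in each class:

- the harmonic sector, negative and of order $e^{-\beta M_*}$;
- integer $s$, positive and of order $\beta^{-1/2}e^{-\beta M_*}$;
- half-integer $s$, negative and of order $\beta^{-3/2}e^{-\beta M_*}$.

The leading class that is present gives a multiple of $\sum_jc_j\cos(u_j\cdot\theta)$ with $c_j>0$ and $u_j\neq0$. This is not constant.

As an example take $Y=T^{1,1}$. The forms $\varpi$ are neutral, because $H^1(\mathbf P^1\times\mathbf P^1,\Omega^1(k,k))$ vanishes for $k\ne0$. The lightest charged towers come from the conifold coordinates and their conjugates. They transform in the $(\mathbf 2,\mathbf 2)$ and have $a+b=\frac32$, so $M=\frac14$. At large $n$,

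$$F_1\simeq{\rm const}+16\,K_0(\tfrac14,\beta)\cos\theta_1\cos\theta_2 .$$

The critical points of this function are non-degenerate. Up to conjugation in $[\mathrm{SU}(2)\times\mathrm{SU}(2)]/\mathbf Z_2$, three fixed points remain, at $(0,0)$, $(0,\pi)$ and $(\frac\pi2,\frac\pi2)$.

## 5 Discussion

The two-parameter $\mathcal N=1$ conformal manifold of [1] is lifted by supergravity loops around the S-fold circle, and at large monodromy so are its Sasaki-Einstein generalizations. This is consistent with [7], since the effect is non-local. It is also insensitive to the ultraviolet completion. Counterterms do not depend on $\theta$, and higher loops and winding massive states are suppressed at large $N$.

Several questions are not settled here. We have not determined how large $n$ must be for the count of seven fixed points to hold. For small $n$, Section 3.3 does not exclude a curved arc of critical points. We have also not treated the two one-parameter families of the $[\mathrm{SO}(6)\times\mathrm{SO}(2)]\ltimes\mathbf R^{12}$ gauging. Their KK spectra are known mostly numerically [8], so the bounds that we used on the higher levels are not available. We expect the same mechanism to lift them, but have not shown it.

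## Appendix: The harmonic two-form determinant

### A.1 The fluctuation equations

Use an orthonormal frame with $e^5=\frac65\eta$ and $e^6=dy$. The normalized forms on the base obey

$$de^5=2J,\qquad d\Omega=\tfrac{5i}2\,e^5\wedge\Omega,\qquad |{\rm Re}\,\Omega|^2=2 .$$

The orientation is ${\rm vol}_{\rm AdS}\wedge\frac12J^2\wedge e^5\wedge e^6$. In a suitable $\mathrm{SL}(2,\mathbf R)$ frame the dilaton is $\Phi=2\sigma y$ with $\sigma=\sqrt5/2$. With $H^1=e^{-\Phi/2}H_3$ and $H^2=e^{\Phi/2}F_3$, and omitting wedge products, the fluxes are

$$H^1=\tfrac12e^6\,{\rm Re}\,\Omega-\sigma e^5\,{\rm Im}\,\Omega,\qquad H^2=\sigma e^5\,{\rm Re}\,\Omega-\tfrac12e^6\,{\rm Im}\,\Omega,$$

$$F_5=-3\left(\tfrac12J^2e^5+{\rm vol}_{\rm AdS}\,e^6\right).$$

They satisfy $F_5=*F_5$, $dF_5=H^1H^2$ and

$$(d-\sigma e^6)*H^1=H^2F_5,\qquad (d+\sigma e^6)*H^2=-H^1F_5 .$$

Let $\omega$ be a harmonic two-form on AdS$_4$ with $*\omega=i\omega$, written in Lorentzian conventions. Perturb the fluxes by

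$$\delta H^{1,2}=(d\pm\sigma e^6)\phi^{1,2}\wedge\omega,\qquad \delta F_5=G\wedge\omega .$$

The metric and the axio-dilaton have no modes of this type. The linearized equations on the internal space are

$$dG=d\mathcal J,\qquad i*_6G=G,\qquad \mathcal J=\phi^1H^2-\phi^2H^1,\tag{A.1}$$

$$\begin{aligned}(\Delta_6+\sigma^2)\phi^1+\langle H^2,G\rangle-3i(\partial_y-\sigma)\phi^2&=0,\\ (\Delta_6+\sigma^2)\phi^2-\langle H^1,G\rangle+3i(\partial_y+\sigma)\phi^1&=0 .\end{aligned}\tag{A.2}$$

Eliminating $G$ turns (A.2) into $\mathcal O\phi=0$ for an operator $\mathcal O$. The forms $\omega$ of opposite duality give the complex conjugate operator. Each duality has regularized multiplicity $\frac12$, so the $\phi^{1,2}$ contribute $\frac14\log|\det\mathcal O|^2$.

The self-dual field itself contributes half as much as an unconstrained four-form [15]. Including ghosts, and in terms of Laplacians on internal forms, this is

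$$\tfrac14\left(\log\det\Delta^{(2)}-2\log\det\Delta^{(1)}+3\log\det\Delta^{(0)}\right)=\tfrac14\sum\log(p^2+q^2),$$

up to neutral modes. Here $q$ runs over the non-zero eigenvalues of $Q=-i*_5d$ on two-forms of $Y$.

### A.2 The spectrum of $Q$

Let $d_\pm$ be the self-dual and anti-self-dual parts of the horizontal exterior derivative. For a horizontal $(1,0)$-form $\vartheta$ of Reeb charge $\kappa$, integrating $e^5\,d\vartheta\,d\bar\vartheta$ by parts gives

$$\|d_+\vartheta\|^2-\|d_-\vartheta\|^2=2\kappa\|\vartheta\|^2 .\tag{A.3}$$

For a normalized eigenfunction $f$, the squared norms of $\partial f$ and $\bar\partial f$ have sum $\Lambda-m^2$ and difference $4m$. Thus

$$\|\partial f\|^2=\tfrac53a(b+2),\qquad \|\bar\partial f\|^2=\tfrac53b(a+2),$$

which implies $a,b\ge0$. The two-forms generated by $f$ fall into three sectors.

*The sector of $f\Omega$.* Put $\vartheta=\iota_{\nabla f}\Omega$, which has charge $\kappa=m+\frac52$. Consider the span of $f\Omega$, $e^5\vartheta$ and $d_-\vartheta$. The operator $Q$ maps the first two into this span, by the eigenvalue equation for $f$. It does so for the third because $Q\,d\vartheta=0$. In the normalized basis,

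$$Q=\begin{pmatrix}\kappa&\nu_1&0\\ \nu_1&2&\nu_2\\ 0&\nu_2&-\kappa\end{pmatrix},\qquad \nu_1^2=\tfrac53b(a+2),\qquad \nu_2^2=\nu_1^2-2\kappa=\tfrac53(a+3)(b-1).\tag{A.4}$$

The value of $\nu_2$ follows from (A.3). It shows that $b\ge1$ unless $b=0$. Besides zero, the eigenvalues are

$$q=1\pm\sqrt{\Lambda+\tfrac94-m}\,.$$

The block is smaller in two cases. For $b=0$ the value $q=-(5a+3)/6$ is absent, and for $b=1$ the value $q=-\frac56(a+2)$ is absent.

*The sector of $f\bar\Omega$.* This is obtained from the previous one by $a\leftrightarrow b$ and $Q\to-Q$.

*The sector of $fJ$.* It is spanned by $fJ$, $e^5\partial f$, $e^5\bar\partial f$ and $d_-\partial f$, and is closed for the same reasons. The diagonal entries of $Q$ are $m,2,-2,-m$. By (A.3), the squared moduli of the entries above the diagonal sum to $\Lambda-m^2$. Hence ${\rm tr}\,Q=0$ and ${\rm tr}\,Q^2=2(\Lambda+4)$.

The exact forms $d(fe^5)$ and $d\partial f$ are null vectors, so the remaining eigenvalues are $q=\pm\sqrt{\Lambda+4}$. Only one of them is present if one of $a,b$ vanishes, and neither is present if both vanish.

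Finally, each form $\varpi$ of Section 4 is an eigenform with $q=-\kappa$. It does not mix with $\phi^{1,2}$. There are no such forms on $S^5$.

### A.3 The determinant of $\mathcal O$

Take $\phi^1-i\phi^2=z\,fe^{ipy}$ and $\phi^1+i\phi^2=\tilde z\,fe^{ipy}$. Then $\mathcal J=\mathcal J_3+e^6\mathcal J_2$, where, suppressing the factor $fe^{ipy}$,

$$\mathcal J_3=\tfrac{\sqrt5}4\,e^5(z\Omega+\tilde z\bar\Omega),\qquad \mathcal J_2=\tfrac i4(\tilde z\Omega-z\bar\Omega).$$

The duality condition in (A.1) is solved by $G=*_5\Gamma+ie^6\Gamma$ for a two-form $\Gamma$ on $Y$. The Bianchi identity becomes

$$(ip+Q)\,\Gamma=ip*_5\mathcal J_3-iQ\mathcal J_2 .$$

Only the components $\Gamma_\pm$ along $f\Omega$ and $f\bar\Omega$ enter (A.2). They are

$$4\Gamma_+=r_+(\sqrt5z-\tilde z)+\tilde z,\qquad 4\Gamma_-=r_-(\sqrt5\tilde z+z)-z,$$

where $r_\pm$ are the corresponding diagonal elements of $ip\,(ip+Q)^{-1}$. Define

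$$X=p^2+\Lambda+\tfrac54,\qquad U=2ip+m,\qquad V=ip-m .$$

Inverting (A.4) gives

$$r_\pm=\frac{1-\alpha_\pm}2,\qquad \alpha_\pm=\frac{V^2\mp3V+\frac54}{X\mp U}.$$

In terms of $z$ and $\tilde z$, equations (A.2) read

$$(X+3ip)z+3\sigma\tilde z+2\sqrt5\,\Gamma_+-2\Gamma_-=0,\qquad (X-3ip)\tilde z-3\sigma z+2\Gamma_++2\sqrt5\,\Gamma_-=0 .$$

Therefore

$$\mathcal O=\begin{pmatrix}X+\frac32+U+V-\frac14(5\alpha_+-\alpha_-)&\frac{\sqrt5}4(6+\alpha_++\alpha_-)\\[3pt] -\frac{\sqrt5}4(6+\alpha_++\alpha_-)&X+\frac32-U-V-\frac14(5\alpha_--\alpha_+)\end{pmatrix}.$$

On expanding, $(X^2-U^2)\det\mathcal O$ depends on $U$ and $V$ only through

$$Z=U^2+UV+\tfrac32V^2=\tfrac32m^2-\tfrac{15}2p^2 ,$$

and it factorizes:

$$\begin{aligned}(X^2-U^2)\det\mathcal O&=\left(X^2-Z+\tfrac12X+\tfrac38\right)\left(X^2-Z+\tfrac52X+\tfrac{75}8\right)\\&=\left[(X+4)^2-c^2\right]\left[(X+5)^2-c^2\right].\end{aligned}\tag{A.5}$$

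The last step uses $\frac{15}2\Lambda+\frac32m^2+25=c^2$.

The factor $|X^2-U^2|^2$ is the product of $p^2+q^2$ over the four generic eigenvalues in the sectors of $f\Omega$ and $f\bar\Omega$. It therefore cancels against the determinant of the self-dual field, apart from the absent eigenvalues. For $b=0$ the absent factor $p^2+q^2$ equals $X+4-c$, and for $b=1$ it equals $X+5-c$. The same holds with $a\leftrightarrow b$.

With $n_0=2-\delta_{a,0}-\delta_{b,0}$, the total contribution for each $f$ and $p$ is

$$\tfrac14\log\left[(X+4+c)^2\,(p^2+\Lambda+4)^{n_0}\,(X+4-c)^{n_0}\,(X+5+c)^2\,(X+5-c)^{\epsilon_{ab}}\right].$$

By (2.5), the first three factors are $x^2$ for $s=1$ and $\delta=1,0,-1$. Their exponents $2,n_0,n_0$ are the multiplicities of $[a,b]$ in $(\mathbf 3+\bar{\mathbf 3})\otimes H_{a+b+\delta}$. The last two factors are $p^2+\mu_\pm^2$. This proves (3.7).
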